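\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}
\title{Classification of Projective Metrics Satisfying the MacWilliams Extension Property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract}---Let $V$ be an $n$-dimensional vector space over a field with $q$ elements. A projective metric on $V$ counts the least number of errors, taken from a prescribed union of one-dimensional subspaces, that turn one vector into another. The Hamming, combinatorial, rank and sum-rank metrics are all of this kind. We classify the projective metrics that satisfy the MacWilliams extension property (MEP), and so obtain a converse to the extension theorem of MacWilliams. If $q\geqslant3$ and the diameter is at least $3$, the MEP holds only for the Hamming metric and for its block version with at most $q$ blocks. If $q=2$, a few families related to cubes, hyperplanes and quadrics have to be added. In diameter $2$ the classification contains an unexpected family, in which the errors are the cubes of a field of order $q^{n}$ and $n$ is a power of $2$. For this family the classification involves an explicit arithmetic condition, which we decide for all but finitely many $q$ when $n$ is fixed, and for all but finitely many $n$ when $q$ is fixed.

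\section{Introduction}

A weight on a finite vector space $V$ has the \textit{MacWilliams extension property} (MEP) if every weight preserving linear map from a subspace into $V$ is the restriction of a linear isometry of $V$. For such a weight, the intrinsic and the extrinsic notions of code equivalence agree. The two classical instances are the theorem of MacWilliams for Hamming weight \cite{Mac} and the theorem of Witt for classical forms (see \cite{Tay}). Wood \cite{Wood} has extended the former to Frobenius rings, and Barra and Gluesing-Luerssen \cite{BG} have placed it in the setting of linear groups with a local-global property.

Which other metrics have the MEP has so far been examined one family at a time. For poset metric the answer is that the poset must be hierarchical \cite{BG,MPF}, and weighted posets are treated in \cite{XKH2}. For block Hamming metric the answer is due to Dyshko \cite{Dy}. For rank metric the property usually fails \cite{BG,GS}. For combinatorial metric, Pinheiro, Machado and Firer \cite{PMF} have obtained partial results and proposed a conjecture. Xu, Kan and Han \cite{XKH} have disproved it, by showing that the MEP forces the weight partition to be an orbit partition, hence reflexive, and then detecting non-reflexivity with Krawtchouk polynomials.

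The notion of \textit{projective metric} goes back to Gabidulin and Simonis \cite{GaS}; a recent account is given by Riccardi and Sauerbier Couv\'ee \cite{RS}. One fixes a spanning set of elementary errors that is closed under nonzero scalars, and the weight of a vector is the least number of errors that sum to it. These are exactly the graph metrics on $V$ that are invariant under translations and scalars. They include all combinatorial metrics, as well as the rank, sum-rank, cover and tensor rank metrics.

In this paper, we solve the extension problem for all projective metrics over all finite fields at once (Theorem 2.4). No coordinates and no structure on the set of errors are assumed. The answer shows that the MEP nearly characterizes the Hamming metric: for instance, if $q\geqslant3$ and some vector has weight greater than $q$, then the Hamming metric is the only example. It also reveals an extension theorem which comes neither from coordinates nor from a form, but from Weil's bound for character sums (Theorem 3.1). In that family an arithmetic condition remains, which we leave undecided when $q$ lies between roughly $n\log n$ and $25n^{2}$.

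Our starting point is the observation in \cite[Theorem 5.2]{XKH} that the isometry group is transitive on vectors of equal weight. For a projective metric this yields a distance-transitive graph. We then use the classifications of Liebeck \cite{Lie}, van Bon \cite{vB}, and Cameron and Macpherson \cite{CM}, which rest on the classification of finite simple groups. They concern primitive groups only, and most of the graphs they list do not have the MEP. The work therefore lies in the imprimitive case, in determining how the scalars can act, and in deciding the MEP for each candidate.

Section 2 contains the definitions, the quoted results and the statement of the classification. In Section 3, we show that the listed metrics have the MEP. Sections 4 and 5 prove the converse in the imprimitive and the primitive case, respectively. Finitely many sporadic groups are dealt with in the appendix.

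\section{Preliminaries}

From now on, $\F$ is a field with $q$ elements and $V$ is an $\F$-vector space of dimension $n\geqslant1$. Subspaces of dimension $1$ and $2$ are called \textit{points} and \textit{lines}.

\subsection{Projective metric}

Fix a spanning set $S\subseteq V-\{0\}$ with $\lambda S=S$ for all $\lambda\in\F^{*}$. For $x\in V$, let $w(x)$ be the least $i$ such that $x$ is a sum of $i$ elements of $S$. We write
$$S_i=\{x\in V\mid w(x)=i\},\quad d=\max w,\quad G=\{g\in\GL(V)\mid gS=S\}.$$
Thus $G$ is the group of linear isometries, and $\F^{*}$ is central in $G$. The metric $w(x-y)$ is the distance in the graph $\Gamma$ on $V$ in which $x,y$ are adjacent when $x-y\in S$. Its valency is $k=|S|\geqslant n\geqslant d$. A subspace is \textit{uniform} if all its nonzero vectors have the same weight. If $V=(\F^{m})^{d}$ and $w$ counts the nonzero blocks, we call $w$ a \textit{block Hamming weight}.

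\begin{definition}
$w$ satisfies the MEP if for every subspace $C$, every linear map $f:C\to V$ with $w(f(x))=w(x)$ for all $x\in C$ extends to an element of $G$.
\end{definition}

The MEP depends only on the partition $\{S_0,\dots,S_d\}$. We call a graph \textit{triple-transitive} if any two ordered triples of vertices with the same mutual distances are related by an automorphism.

\begin{lemma}
Suppose that $w$ satisfies the MEP.

{\bf(1)} $G$ is transitive on each $S_i$, so $V\rtimes G$ is distance-transitive on $\Gamma$.

{\bf(2)} If $C$ is uniform, then every element of $\GL(C)$ extends to an element of $G$.

{\bf(3)} If $q=2$, then $V\rtimes G$ acts triple-transitively on $\Gamma$.

{\bf(4)} Let $C$ be uniform of dimension $e\geqslant2$. If $C$ can be identified with a field of order $q^{e}$ on which the stabilizer of $C$ acts by maps $x\mapsto cx^{q^{j}}$, then $q=e=2$.
\end{lemma}

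\begin{proof}
Apply the definition to a point for (1) (cf.\ \cite[Theorem 5.2]{XKH}), to $C$ for (2), and to the line $\{0,x,y,x+y\}$ for (3). In (4), part (2) gives $(q^{e}-1)(q^{e}-q)\leqslant e(q^{e}-1)$.
\end{proof}

The next lemma recovers linear structure from the graph. For a field $E$ over which the additive group of $V$ is a vector space, $\GaL_E(V)$ denotes the semilinear group.

\begin{lemma}
{\bf(1)} If $\Gamma$ is a Hamming graph, then $w$ is a block Hamming weight.

{\bf(2)} If $\Aut(\Gamma)$ has a regular normal abelian subgroup $T$, then $T$ contains a nontrivial translation of $V$. If moreover $G$ is irreducible, then $T$ is the translation group of $V$.

{\bf(3)} If $G\leqslant\GaL_E(V)$, then $\F$ commutes with $E$. If moreover $G\cap\GL_E(V)$ is absolutely irreducible, then $\F\subseteq E$.
\end{lemma}

\begin{proof}
(1) Each edge lies in a unique maximal clique. Let $K$ be a maximal clique through $0$, and let $0\neq s\in K$. The clique $\F s$ lies in $K$, hence also in $K+s$, so $K+s=K$. Thus the $d$ maximal cliques through $0$ are subspaces. They span $V$, and $|V|=|K|^{d}$, so their sum is direct.

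(2) The group $VT$ has prime power order, so $V$ centralizes a nontrivial element of $T$. A regular abelian group is self-centralizing, so this element lies in $V$. Finally, $V\cap T$ is $G$-invariant.

(3) Let $\lambda\in\F-\{0,-1\}$, and let $\sigma,\tau\in\Aut(E)$ accompany $\lambda$ and $\lambda+1$. Then $(\sigma(e)-\tau(e))\lambda v=(\tau(e)-e)v$ for $e\in E$, $v\in V$. So either $\lambda$ is an $E$-scalar or $\sigma=\tau=1$. The last claim is Schur's lemma.
\end{proof}

\subsection{Distance-transitive graphs}

We use the terminology of \cite{BCN}, including the intersection numbers $a_i,b_i,c_i$. Suppose that $V\rtimes G$ is distance-transitive. It is primitive exactly when $G$ is irreducible. If it is imprimitive and $d\geqslant3$, then $\Gamma$ is bipartite or antipodal \cite[Theorem 4.2.1]{BCN}.

We call $S$ a \textit{forms cone over $E$} if the additive group of $V$ is an $E$-space in which $S$ consists of one of the following:
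\begin{itemize}\itemsep0pt
\item the rank one tensors of $X\otimes_EY$, where $\dim X,\dim Y\geqslant2$;
\item the rank two alternating matrices of order at least $5$;
\item the rank one Hermitian matrices of order at least $3$ over the quadratic extension of $E$;
\item the singular vectors of the $27$-dimensional module for $E_6$, or the pure spinors of the $16$-dimensional module for $D_5$;
\item the singular vectors of a non-degenerate quadratic form of even dimension at least $4$.
\end{itemize}
No relation between $E$ and $\F$ is assumed. We need two standard facts (see \cite[Sections 9.5, 10.8]{BCN}, \cite[Chapter 3]{BvM} and \cite{Skr}). First, every automorphism of $\Gamma$ is an $E$-semilinear map followed by a translation. Second, $G$ permutes a family of $E$-subspaces, the \textit{quadric subspaces}, with the following properties. On each of them, $S$ is the set of singular vectors of a non-degenerate quadratic form of dimension at least $4$, and the nonsingular vectors have weight $2$. Each $y\in S_2$ lies in exactly one quadric subspace, and this subspace contains all $s\in S$ with $y-s\in S$. For matrices, it consists of those whose row and column spaces lie in those of $y$.

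\begin{theorem}[van Bon \cite{vB}]
Let $V\rtimes G$ be primitive and distance-transitive with $d\geqslant3$. Then $\Gamma$ is isomorphic to one of the following:

{\bf(a)} a Hamming graph;

{\bf(b)} a bilinear, alternating or Hermitian forms graph, or an affine $E_6$ graph;

{\bf(c)} a folded or halved $m$-cube with $m$ odd, the coset graph of the perfect or of the truncated binary Golay code, or the distance-$2$ graph of one of these two coset graphs;

{\bf(d)} a folded halved $m$-cube with $m\geqslant12$ even;

{\bf(e)} the coset graph of the extended ternary Golay code.
\end{theorem}

\begin{theorem}[Liebeck \cite{Lie}; see also \cite{BvM,Skr}]
Let $V\rtimes G$ be primitive of rank $3$. After possibly interchanging $S_1$ and $S_2$, one of the following holds:

{\bf(a)} $G\leqslant\GaL_1(q^{n})$;

{\bf(b)} $S\cup\{0\}$ is the union of two complementary subgroups of equal order;

{\bf(c)} $S$ is the set of rank one tensors of $X\otimes_EY$ with $\dim X=2$;

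{\bf(d)} $G\leqslant\GaL_E(V)$, the group $G\cap\GL_E(V)$ is absolutely irreducible, and $S$ is a forms cone over $E$, or the set of isotropic vectors of a non-degenerate Hermitian form over $E$, or the cone over a Suzuki--Tits ovoid with $G\leqslant(E^{*}\times\mathrm{Sz}(|E|))\rtimes\Aut(E)$;

{\bf(e)} $G$ belongs to the finite extraspecial or exceptional class. The relevant entries are listed in Appendix A.
\end{theorem}

\begin{theorem}
{\bf(1)} {\rm\cite{CM}} Up to complementation, a triple-transitive graph of diameter $2$ is a complete multipartite graph, the pentagon, a Hamming graph, an affine polar graph $VO^{\pm}_{2m}(2)$, the collinearity graph of a generalized quadrangle of order $(r,r^{2})$ with $r\geqslant2$, the Higman--Sims graph or the McLaughlin graph.

{\bf(2)} {\rm\cite{Nom}} A bipartite $2$-homogeneous distance-regular graph (in particular, a triple-transitive one) with diameter and valency $k$ at least $3$ has the intersection array of the $k$-cube, of $K_{k+1,k+1}$ minus a perfect matching, of a Hadamard graph on $4k$ vertices, or of a graph of diameter $5$ on $2\gamma^{2}(\gamma+3)^{2}$ vertices with $\gamma\geqslant2$ an integer.

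{\bf(3)} {\rm(\cite{DT}; see \cite[Section 5.5.8]{DKT})} A non-bipartite antipodal $Q$-polynomial distance-regular graph of diameter $d\geqslant3$ is the Johnson graph $J(2d,d)$, the halved $2d$-cube, a Taylor graph, or has $d=4$, $b_i=c_{4-i}$ and
$$(c_2,c_3,c_4)=\bigl(\beta\eta,\ (\beta^{2}-1)(2\eta-\beta+1),\ \beta(2\eta+2\eta\beta-\beta^{2})\bigr)$$
for integers $\beta\geqslant3$, $\eta\geqslant3\beta/4$.
\end{theorem}

\subsection{Statement of the classification}

\begin{definition}
Let $q\equiv2\pmod3$, let $n\geqslant4$ be a power of $2$, and let $K$ be the extension of $\F$ of degree $n$. Let $G_0$ be the group of maps $x\mapsto cx^{q^{j}}$ on $K$ with $c$ a nonzero cube. We call $(q,n)$ rigid if the following holds. Whenever $(x,y)$ and $(x',y')$ are linearly independent pairs in $K$ such that, for all $\lambda,\mu\in\F$, $\lambda x+\mu y$ is a cube exactly when $\lambda x'+\mu y'$ is, some element of $G_0$ maps $(x,y)$ to $(x',y')$.
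\end{definition}

\begin{theorem}
The weight $w$ satisfies the MEP if and only if, up to a linear isomorphism, one of the following holds.

{\bf(1)} $w$ is the block Hamming weight on $(\F^{m})^{d}$, and $m=1$ or $d\leqslant q$.

{\bf(2)} $d=2$, and one of $S_1,S_2$ is the set of nonzero vectors of

\quad{\bf(a)} a subspace;

\quad{\bf(b)} the union of two complementary subspaces of equal dimension;

\quad{\bf(c)} the zero set of a non-degenerate Hermitian form, where $q$ is a square;

\quad{\bf(d)} $\{\lambda x\mid\lambda\in\F,\ x\in E^{n}\}\subseteq\F^{n}$, where $E$ is a subfield with $[\F:E]=2$;

\quad{\bf(e)} the zero set of a non-degenerate quadratic form, where $q=2$ and $n$ is even;

\quad{\bf(f)} the cone over a hyperoval, where $q=4$ and $n=3$;

\quad{\bf(g)} the set of cubes of the field $K$, where $(q,n)$ is rigid.

{\bf(3)} $d=n=2$, and $G$ has two orbits on points.

{\bf(4)} $q=2$, $d\geqslant3$, and one of the following holds:

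\quad{\bf(a)} $V$ is the even weight code of length $m$, and $S$ consists of the words of Hamming weight $2$, or $m$ is odd and $S$ consists of those of Hamming weight $m-1$;

\quad{\bf(b)} $V=H\oplus\langle z\rangle$ and $S=\{h+z\mid0\neq h\in H\}$;

\quad{\bf(c)} $n\geqslant5$ is odd, $Q$ is a quadratic form whose polar form has radical $\langle z\rangle$, $Q(z)=1$, and $S=\{x\notin\langle z\rangle\mid Q(x)=c\}$ for some $c\in\F$.
\end{theorem}

The groups in (3) can be read from Dickson's list of subgroups of $\mathrm{PGL}_2(q)$. Since $d=3$ in (4b) and (4c), we obtain the following converse to the theorem of MacWilliams.

\begin{corollary}
Suppose that $w$ satisfies the MEP. If $q\geqslant3$ and $d\geqslant3$, then $w$ is a block Hamming weight, and it is the Hamming weight when $d>q$. If $q=2$ and $d\geqslant4$, then $\Gamma$ is a cube, a halved cube or a folded cube of odd dimension.
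\end{corollary}

\begin{remark}
No such list can be expected for arbitrary weights. A vector space over $\F$ is not a union of $q$ proper subspaces. Hence the orbit partition of any group $N$ with $\F^{*}\leqslant N\leqslant\GL(V)$ and $|N/\F^{*}|\leqslant q$ has the MEP, provided that each element of $N/\F^{*}$ accounts for only one subspace, which is the case for instance when $N=\F^{*}\times N_0$ and no nonidentity element of $N_0$ has an eigenvector and the maps are compared with $N_0$. More simply, the orbit partition of every group $N_0$ of order at most $q$ has the MEP, and, when $-1\in N_0$, it is the weight partition of a metric with nonzero values in $[1,2]$.
\end{remark}

\section{Projective metrics satisfying the MEP}

In this section we prove the ``if'' part of Theorem 2.4. Below, $f:C\to V$ always denotes a weight preserving linear map. Such a map is injective.

\subsection{Examples from coordinates and forms}

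\begin{proposition}
The MEP holds in all cases of Theorem 2.4 other than (2g). It fails for the block Hamming weight with $m\geqslant2$ and $d>q$.
\end{proposition}

\begin{proof}
The statements on block Hamming weight, which include (2b), are due to MacWilliams \cite{Mac} and Dyshko \cite{Dy}. In (4a), $w$ induces the same partition as the Hamming weight, so \cite{Mac} applies again. Case (3) is immediate. In (2a), with subspace $U$, the map $f$ sends $C\cap U$ into $U$ and induces an injection $C/(C\cap U)\to V/U$, so it extends.

In (4b), we have $S_2=H-\{0\}$ and $S_3=\{z\}$. So $f$ extends to an injection of $C+\langle z\rangle$ which fixes $z$ and maps the vectors of $H$ into $H$, and then to an element of $\GL(H)$ fixing $z$. In (2e) and (4c), $f$ preserves the quadratic form. In (4c) it also respects the radical, as $S_3=\{z\}$. Hence Witt's theorem \cite[Theorem 7.4]{Tay} applies.

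(2c) Let $h$ be the form, $h'(x,y)=h(f(x),f(y))$, $q=r^{2}$ and $N(t)=t^{r+1}$. On $C$, the forms $h$ and $h'$ have the same isotropic vectors. If all are isotropic, both forms vanish. Otherwise, after multiplying $f$ by a scalar, we find $y\in C$ with $h(y,y)=h'(y,y)=1$. For $x\in C$, the set of $t$ with $x+ty$ isotropic is
$$\{t\mid N(t+u)=N(u)-h(x,x)\},\qquad u=h(x,y).$$
This set has $1$ or $r+1$ elements, whose sum is $-u$. So it determines $u$, and then $h(x,x)$. Thus $h'=h$ on $C$, and Witt's theorem applies.

(2d) Denote conjugation over $E$ by a bar. The space $C_0=C\cap\bar C$ is spanned by the multiples of vectors of $E^{n}$ lying in $C$, so $f(C_0)=f(C)\cap\overline{f(C)}$. Choose a basis of $C_0$ from $E^{n}$, and write the images of its vectors as $\lambda_ie_i$ with $e_i\in E^{n}$. Sums of two basis vectors show that $\lambda_i/\lambda_1\in E$. After scaling, $f$ therefore commutes with conjugation on $C_0$. Then $x+\bar y\mapsto f(x)+\overline{f(y)}$ is a well defined map from $C+\bar C$ onto $f(C)+\overline{f(C)}$, and it is bijective by dimension. It commutes with conjugation, so it extends to an element of $\GL_n(E)$.

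(2f) The group $G/\F^{*}\cong A_6$ is transitive on the points of each weight, on the secants and on the external lines. The stabilizer $A_5$ of an external line induces $\mathrm{PGL}_2(4)$ on it. The stabilizer $S_4$ of a secant induces $S_3$ on the three points off the hyperoval, which are the diagonal points of the remaining quadrangle. This $S_3$ is the full stabilizer of a pair in $\mathrm{PGL}_2(4)$. So all isometries of points and lines extend.
\end{proof}

\subsection{An extension theorem for the cubes of a field}

We keep the notation of Definition 2.2, with $V=K$ and $S$ the set of nonzero cubes. Here $\F^{*}\subseteq S$ because $3\nmid q-1$. The group $G_0\leqslant G$ is transitive on $S$ and on the non-cubes, so $d=2$. The graphs $\Gamma$ are among those of van Lint and Schrijver \cite{vLS}.

\begin{theorem}
{\bf(1)} If $(q,n)$ is rigid, then $3(q^{n}-q)\leqslant2^{q+1}n$, the MEP holds, and $G=G_0$.

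{\bf(2)} If $q\geqslant25n^{2}$, then $(q,n)$ is rigid.
\end{theorem}

\begin{proof}
(1) The $(q^{n}-1)(q^{n}-q)$ independent pairs form at most $2^{q+1}$ orbits under $G_0$, and $|G_0|=n(q^{n}-1)/3$. This gives the inequality, which forces $q\geqslant5$ and $n\leqslant q$. Given $f$, fix $0\neq y\in C$. At most $n$ elements $g\in G_0$ satisfy $g(y)=f(y)$, and by rigidity the subspaces $\{x\in C\mid g(x)=f(x)\}$ cover $C$. As in \cite{Dy}, we use that $C$ is not a union of $q$ proper subspaces. So one of these $g$ extends $f$. Taking $C=V$ gives $G=G_0$.

(2) Let $\chi$ be a character of $K^{*}$ of order $3$, and let $(x,y)$, $(x',y')$ be as in Definition 2.2. Put $\theta=x/y$ and $\theta'=x'/y'$. The field $\F(\theta)$ has degree $2^{b}\geqslant2$ over $\F$, and $(q^{n}-1)/(q^{2^{b}}-1)\equiv n/2^{b}\not\equiv0\pmod3$. So $\chi$ is nontrivial on $\F(\theta)$. Hence $h\mapsto\chi(h(\theta))$ is a nontrivial Dirichlet character of $\F[T]$ modulo the minimal polynomial of $\theta$, and likewise for $\theta'$. For a nontrivial Dirichlet character $\Psi$ modulo $M$, Weil's theorem gives
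$$\Bigl|\sum_{t\in\F}\Psi(T+t)\Bigr|\leqslant(\deg M-1)\sqrt q$$
(see \cite[Chapters 4 and 9]{Ros}).

Write $\chi_1(t)=\chi(x+ty)$ and $\chi_2(t)=\chi(x'+ty')$. By hypothesis, $\chi_1+\bar\chi_1=\chi_2+\bar\chi_2$. If $\theta$ and $\theta'$ are not conjugate, their minimal polynomials are coprime, and therefore
$$2q-2(n-1)\sqrt q\leqslant\sum_t(\chi_1+\bar\chi_1)^{2}=\sum_t(\chi_1+\bar\chi_1)(\chi_2+\bar\chi_2)\leqslant4(2n-1)\sqrt q.$$
This gives $\sqrt q\leqslant5n-3$, a contradiction. So $(x',y')=(cx^{q^{j}},cy^{q^{j}})$ for some $j$ and some $c\in K^{*}$. Finally, $\sum_t(1+\chi_1+\bar\chi_1)\geqslant q-2(n-1)\sqrt q>0$, so some $x+ty$ is a cube. Then so is $c(x+ty)^{q^{j}}$, and hence so is $c$.
\end{proof}

\begin{remark}
By (1), no pair with $q\leqslant16$ is rigid. We do not know which pairs with $q<25n^{2}$ and $3(q^{n}-q)\leqslant2^{q+1}n$ are rigid.
\end{remark}

\section{The imprimitive case}

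In Sections 4 and 5 and in the appendix, $w$ is assumed to satisfy the MEP. In this section, we also assume that $d\geqslant3$.

\subsection{The case that $q\geqslant3$}

\begin{proposition}
If $q\geqslant3$, then $G$ is irreducible.
\end{proposition}

\begin{proof}
Suppose not. As $\F s$ is a clique for $s\in S$, the graph is not bipartite, so it is antipodal. Then $A=S_d\cup\{0\}$ is a $G$-invariant subspace. Every coset of $A$ contains a vector $x$ with $w(x)\leqslant d/2$, and all its other vectors have weight $d-w(x)$ \cite[Section 4.2]{BCN}.

\textit{Case 1: $d=2e$.} Fix $0\neq a\in A$. We claim that
\begin{equation}
w(x)=e,\ s\in S,\ w(x+s)=e-1\ \Longrightarrow\ w(x+\lambda s)=e-1\text{ for all }\lambda\neq0.
\end{equation}
The clique $x+\F s$ has weights $e-1$ and $e$ only. Suppose that $w(x+\lambda s)=e$ with $\lambda\neq0$. Consider the linear map that fixes $s+a$ and sends $x$ to $x-\lambda a$. It sends $x+\mu s+\mu a$ to $x+\mu s+(\mu-\lambda)a$. Both vectors have weight $e$ if $w(x+\mu s)=e$. Otherwise $\mu\neq0,\lambda$, and both have weight $e+1$. So the map extends to some $g\in G$. Now $g$ fixes $s$, the only vector of weight $1$ in $s+A$. Hence $g(x+s)=x+s-\lambda a$, which has weight $e+1$. This contradiction proves (4.1).

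Choose $x\in S_e$ and $s,t\in S$ with $w(x+s)=w(x+a+t)=e-1$. Applying (4.1) to $x+a$ gives $w(x+\mu t)=e+1$ for all $\mu\neq0$. So $x+s+t$ has weight $e$. Applying (4.1) to this vector and $-t$ gives $w(x+s+\mu t)=e-1$ for all $\mu\neq1$. For $\mu\neq0,1$, we have found adjacent vectors of weights $e+1$ and $e-1$, which is absurd.

\textit{Case 2: $d=2e+1$.} Choose $x\in S_e$ and $s\in S$ with $w(x+s)=e+1$. For $\mu\in\F$, there is a unique $\epsilon(\mu)\in A$ with $w(x+\mu s+\epsilon(\mu))=e$. We have $\epsilon(0)=0$ and $a:=\epsilon(1)\neq0$. Call $(\alpha,\beta)\in\F^{*}\times\F$ \textit{free} if $\epsilon(\mu)\neq(\alpha\mu+\beta)a$ for all $\mu$.

There are at least two free pairs. Indeed, if some $\epsilon(\mu)$ lies outside $\F a$, then every $\alpha$ occurs in a free pair. Otherwise write $\epsilon(\mu)=\eta(\mu)a$. The pair $(\alpha,\beta)$ is then free exactly when the map $\mu\mapsto\eta(\mu)-\alpha\mu$ misses $\beta$. Take the points of the graph of $\eta$ over $0$, $1$ and a third element. At least two of the three chords joining them have nonzero slope. If these slopes differ, each yields a free pair. If they agree, the three points are collinear, and that slope yields two free pairs.

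For a free pair, $s+\alpha a$ has weight $d-1$, and all $x+\beta a+\mu(s+\alpha a)$ have weight $e+1$. So for distinct free pairs, some $g\in G$ maps $(x+\beta a,s+\alpha a)$ to $(x+\beta'a,s+\alpha'a)$. Then $g$ fixes the cosets of $x$, $s$ and $x+s$. It therefore fixes their lightest vectors $x$, $s$ and $x+s+a$. So $g(a)=a$, and the two pairs coincide, a contradiction.
\end{proof}

\subsection{The case that $q=2$}

The first proposition does not require imprimitivity, and will be used again in Section 5.

\begin{proposition}
If $q=2$ and $a_1=0$, then $w$ is the Hamming weight, or (4b) holds, or (4a) holds with $\Gamma$ a folded cube.
\end{proposition}

\begin{proof}
By Lemma 2.1(3), $G$ is $2$-transitive on $S$, and any two elements of $S_i$ are interchanged by an element of $G$. So the permutation character on $S_i$ is multiplicity-free, and $G$ has at most two orbits on $S\times S_i$. For $0<i<d$ we have $b_i,c_i>0$, so $a_i=0$.

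Suppose that $a_d>0$. The bipartite double of $\Gamma$ is then distance-regular of diameter $2d+1\geqslant7$ \cite[Theorem 1.11.1]{BCN}. A distance in it determines both the distance of the projections and the parity, so it is triple-transitive. By Theorem 2.3(2), $k=2d+1$ and $n=2d$. So the elements of $S$ satisfy exactly one nontrivial relation. As $\Gamma$ has odd girth $2d+1$, this relation involves all of them, and we have the folded cube in (4a).

Suppose that $a_d=0$, so that the vectors of even weight form a hyperplane $H$. We apply Theorem 2.3(2) to $\Gamma$. For the array of the $k$-cube, $n=k$ and $S$ is a basis. For the second array, $S$ omits exactly one vector outside $H$, which is (4b). The last array is impossible, as $\gamma$ and $\gamma+3$ are not both powers of $2$.

For a Hadamard graph, $S_4=\{z\}$. A complement $W$ of $\langle z\rangle$ in $H$ is uniform of size $k$. The characters that are nontrivial on $z$ give the eigenvalues $\pm\sqrt k$, so $S$ meets the two cosets of $W$ outside $H$ in $(k\pm\sqrt k)/2$ vectors. A Singer cycle of $W$ extends to some $g\in G$, which must preserve both cosets. On each of them, $g$ is an affine map with orbits of lengths $1$ and $k-1$. Hence $(k-\sqrt k)/2=1$, so $k=4$, and we have the array of the $4$-cube.
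\end{proof}

\begin{lemma}
If $q=2$, then $\Gamma$ is $Q$-polynomial.
\end{lemma}

\begin{proof}
Let $\theta_1$ be the second largest eigenvalue of the adjacency operator $\mathsf A$, and let $\mathsf P$ be the projection onto its eigenspace. The cosine sequence of $\theta_1$ is strictly decreasing, so the vectors $\mathsf P\delta_v$, $v\in V$, are distinct. Fix $y\neq0$, and put
$$P_{ij}=\{v\mid w(v)=i,\ w(v+y)=j\},\qquad e_{ij}=1_{P_{ij}}-1_{P_{ji}}.$$
By Terwilliger's balanced set criterion \cite[Theorem 3.3]{Ter}, it suffices to show that each $\mathsf Pe_{ij}$ is a multiple of $\mathsf P(\delta_0-\delta_y)$.

The nonempty sets $P_{ij}$ are the orbits of the stabilizer $G_y$. So the nonzero $e_{ij}$ with $i<j$ form a basis of the space $\mathcal F$ of real $G_y$-invariant functions $\phi$ with $\phi(v+y)=-\phi(v)$. This space is $\mathsf A$-invariant. If $i<j$, $i'<j'$ and an edge joins $P_{i'j'}$ to $P_{ji}$, then $j\leqslant i'+1\leqslant j'\leqslant i+1\leqslant j$, so $(i',j')=(i,j)$. Hence the matrix of $\mathsf A$ on $\mathcal F$ has nonnegative off-diagonal entries. It is irreducible, because a geodesic from $v\in P_{ij}$ to $0$ stays in sets $P_{i'j'}$ with $i'<j'$.

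By the Perron--Frobenius theorem, the largest eigenvalue of $\mathsf A$ on $\mathcal F$ is simple. It equals $\theta_1$, since $\mathcal F$ is orthogonal to the constants and contains $\mathsf P(\delta_0-\delta_y)\neq0$. So $\mathsf P\mathcal F$ has dimension $1$, as required.
\end{proof}

\begin{proposition}
If $q=2$, $a_1>0$ and $G$ is reducible, then (4a) or (4c) holds.
\end{proposition}

\begin{proof}
The graph is antipodal and not bipartite, so Lemma 4.1 and Theorem 2.3(3) apply. In particular $S_d=\{z\}$. The Johnson graph is excluded, as $\binom{2d}{d}$ is not a power of $2$.

Let $\Gamma$ be the halved $2d$-cube with $d\geqslant4$, so that $\Aut(\Gamma)=T\rtimes\mathrm{Sym}(2d)$. By Lemma 2.2(2), $V\cap T$ is a nonzero $G$-invariant subspace, hence $\langle z\rangle$ or $V$. As $\mathrm{Sym}(2d)$ has no elementary abelian subgroup of order $2^{2d-2}$, we get $V=T$, which is (4a).

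In the two remaining cases we use the eigenvalues $\theta(\chi)=\sum_{s\in S}\chi(s)$, where $\chi$ is a character of $V$. Those with $\chi(z)=-1$ take two values $\theta>\tau$. For $s\in S$, Fourier inversion gives
\begin{equation}
1=1_S(s)-1_S(s+z)=\frac{2}{|V|}(\theta-\tau)\sum_{\chi(z)=-1,\ \theta(\chi)=\theta}\chi(s).
\end{equation}
So $\theta-\tau$ is a power of $2$.

\textit{The family with $d=4$.} Put $\rho=2\eta-\beta\geqslant1$. The array gives $\theta=\rho\beta+\rho+\beta$ and $\tau=-\beta$. The nontrivial characters with $\chi(z)=1$ give the eigenvalues $\rho$ and $-\beta^{2}$ of the folded graph. Comparing $1_S+1_{S+z}$ on $S_1$ and on $S_2$ as in (4.2), we see that their difference is also a power of $2$. Thus $X=\rho+\beta^{2}$ and $Y=\rho\beta+\rho+2\beta$ are powers of $2$, and the smaller one divides
$$(\beta+1)X-Y=\beta(\beta-1)(\beta+2).$$
The $2$-part of this number is at most $\beta-1$ for odd $\beta$, and at most $2\beta+4$ for even $\beta\geqslant4$. Both $X$ and $Y$ exceed these bounds, a contradiction.

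\textit{Taylor graphs.} Put $N=|V|/2=k+1$ and $u=(a_1-b_1)/2$. Then $a_1+b_1=N-2$, and the odd integers $\theta,\tau$ are the roots of $t^{2}-2ut-k$. So $u^{2}+N-1$ is a power of $4$, and $u$ is odd. If $|u|>1$, then $N$ divides $u^{2}-1$, so $|u|\geqslant N/2-1$, contrary to $a_1,b_1>0$. Hence $a_1$ or $b_1$ equals $N/2$, and $N\geqslant8$. Replacing $S$ by $S+z$ preserves the partition and interchanges $a_1$ and $b_1$. So we may assume that $b_1=N/2$.

Each $x\in\bar V=V/\langle z\rangle$ has a unique lift $\tilde x\in S\cup\{0\}$. Define $\delta(x,y)\in\F$ by $\tilde x+\tilde y+\widetilde{x+y}=\delta(x,y)z$. Fix $x\neq0$. Then $\phi=(-1)^{\delta(x,\cdot)}$ is a function on $\bar V/\langle x\rangle$, a group of order $M=N/2$, and it has sum $0$. By the MEP, the stabilizer of $\tilde x$ has at most three orbits on this group, hence also on its characters. So the Fourier transform of $\phi$ takes at most two values $\alpha,\alpha'$ on the nontrivial characters. These are even integers in $[-M,M]$. The transform has sum $M$ and sum of squares $M^{2}$, whence
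$$M^{2}-(\alpha+\alpha')M+(M-1)\alpha\alpha'=0.$$
Thus $\alpha\alpha'=cM$ and $\alpha+\alpha'=M+c(M-1)$ for an even integer $c$. If $c\geqslant2$, the sum is too large. If $c\leqslant-2$, one of the values is $-M$, so $-\phi$ is a character, contrary to $\phi(0)=1$. Hence $c=0$, one of the values is $M$, and $\phi$ is a nontrivial character. So $\delta$ is a non-degenerate alternating form, and $Q(\tilde x+tz)=t$ defines a quadratic form as in (4c).
\end{proof}

\section{The primitive case}

In this section, $G$ is assumed to be irreducible and $n\geqslant3$.

\subsection{Forms cones}

\begin{lemma}
If $S$ is a forms cone over $E$ and $\F\subseteq E$, then $|E|=q=d=2$.
\end{lemma}

\begin{proof}
Let $\Pi$ be an anisotropic $2$-dimensional $E$-subspace of a quadric subspace $U$. Then $\Pi$ is uniform of weight $2$. An element of $G$ stabilizing $\Pi$ stabilizes $U$ and its quadric, so it is a semisimilarity of $U$. On $\Pi$ the form is a multiple of the norm form of the field of order $|E|^{2}$, and its semisimilarities are semilinear over that field. By Lemma 2.1(4), $|E|=q=2$.

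Suppose that $s,t,u\in S$ and $w(s+t+u)=3$. The line $\langle s+t,s+u\rangle$ is uniform of weight $2$, so it is an image of $\Pi$ under $G$. It therefore lies in a quadric subspace. That subspace contains $s$, $t$ and $u$, and hence a vector of weight $3$, which is impossible.
\end{proof}

\begin{proposition}
If $S$ is the set of rank one tensors of $X\otimes_EY$, where $\dim X,\dim Y\geqslant2$, then (2d) or (2e) holds.
\end{proposition}

\begin{proof}
By Lemma 2.2(3), $\F$ acts $E$-linearly. The maximal cliques through $0$ are the spaces $x\otimes Y$ and $X\otimes y$. Each $s\in S$ lies in one of each kind, and these two meet in $Es$. If $\F s\subseteq Es$ for one $s\in S$, then this holds for all $s\in S$, so $\F\subseteq E$. By Lemma 5.1, $|E|=q=d=2$. Then $\dim X=\dim Y=2$: otherwise, say $\dim Y\geqslant3$, the line spanned by $x_1\otimes y_1+x_2\otimes y_2$ and $x_1\otimes y_2+x_2\otimes y_3$ is uniform of weight $2$ but lies in no quadric subspace. This gives (2e).

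Otherwise each clique $\F s$ lies in exactly one maximal clique $M(s)$, which is therefore an $\F$-subspace. Distinct spaces $M(s)$ meet trivially, so they form one of the two families, say that of the spaces $x\otimes Y$. Hence $\F$ acts on the factor $Y$ alone.

The space $M(s)$ is uniform. So the stabilizer $G_s$ is transitive on $M(s)-\F s$, and it preserves $Es$. A group is not the union of two proper subgroups, so $Es\subseteq\F s$. Thus every nonzero vector of $Y$ is an eigenvector of each $e\in E$ over $\F$, and $E\subsetneq\F$. Let $x,x'\in X$ be independent, $0\neq y\in Y$ and $\lambda\in\F-E$. If $y'\in Y-\F y$, then $x\otimes y+x'\otimes\lambda y$ and $x\otimes y+x'\otimes y'$ both have weight $2$. Only the first lies in the $\F$-span of a clique of the second family, contrary to Lemma 2.1(1). So $Y=\F y$.

We may now take $V=\F^{n}$, with $w(v)$ the $E$-dimension of the span of the entries of $v$, and $G=\F^{*}\GL_n(E)$. By transitivity on $S_2$, the group $\F^{*}$ is transitive on the $2$-dimensional $E$-subspaces of $\F$. Counting gives $[\F:E]\leqslant3$, and degree $2$ is (2d).

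Suppose that the degree is $3$. Let $r=|E|$, and let $\sigma$ raise all entries to the power $r$. Put $u=(\alpha_1,\alpha_2,\alpha_3,0,\dots,0)$ for a basis $\alpha_1,\alpha_2,\alpha_3$ of $\F$ over $E$. The weight of $c_1u+c_2u^{\sigma}\neq0$ is the rank of $\alpha\mapsto c_1\alpha+c_2\alpha^{r}$. This is $2$ if $c_1$ and $-c_2$ have the same norm, and $3$ otherwise. So interchanging $u$ and $u^{\sigma}$ preserves weights. But an element of $\F^{*}\GL_n(E)$ mapping $u$ to $u^{\sigma}$ maps $u^{\sigma}$ to a multiple of $u^{\sigma^{2}}$, which is independent of $u$. This contradicts the MEP.
\end{proof}

\subsection{The case that $d\geqslant3$}

\begin{proposition}
If $d\geqslant3$, then (1) or (4a) holds.
\end{proposition}

\begin{proof}
We go through Theorem 2.1. Case (a) gives (1), by Lemma 2.2(1) and Proposition 3.1. In (b), (d) and (e), Lemma 2.2(2) identifies the additive group of $V$ with that of the standard model.

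(b) Bilinear forms are excluded by Proposition 5.1. For the other graphs, by Lemma 5.1 it suffices to show that $\F\subseteq E$. Equivalently, $\F^{*}$ should fix each $Es$ with $s\in S$. For Hermitian forms this holds because the spaces $Es$ are the maximal cliques through $0$. For alternating forms of order $m\geqslant6$, the group $G$ induces a collineation group of $\mathrm{PG}(m-1,E)$ which is transitive on lines, hence $2$-transitive on points \cite{Kan}. For $E_6$, it induces a group transitive on the cosets of a parabolic subgroup. This group contains the simple group $E_6(|E|)$, because almost simple groups with that socle have no core-free factorizations \cite{HLS}. In both cases the induced group has trivial centre, so $\F^{*}$ acts trivially.

(c) Each of these graphs has the same distance partition as a triangle-free one, namely the folded cube or the coset graph \cite[Sections 9.2, 11.3]{BCN}. The corresponding set $S_i$ is closed under $\F^{*}$, so $q=2$. Proposition 4.2 applied to $S_i$ leaves only the folded cube, and (4a) follows.

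(d) Here $V$ is the even weight code of length $m$ modulo the all-one word. The group $G\leqslant\mathrm{Sym}(m)$ is transitive on $2$-subsets, so it has trivial centre and $q=2$. Let $a$ be the largest even integer below $m/2$. As $3a\geqslant m$, there are words $x,y,y'$ of Hamming weight $a$ such that $x+y$ and $x+y'$ have Hamming weights $a$ and $m-a$. The lines $\langle x,y\rangle$ and $\langle x,y'\rangle$ are uniform of the same weight, but no permutation relates them. This contradicts the MEP.

(e) Here $q=3$. We may take $V$ to be the extended Golay code $\mathcal G\subseteq\F^{12}$, with $S_1,S_2,S_3$ its words of Hamming weight $12,6,9$, and $G$ its monomial automorphism group. Let $T$ be a tetracode on four of the coordinates, and put $C=\mathcal G\cap T^{\perp}$. Then $C^{\perp}=\mathcal G\oplus T$ has minimum weight $3$. So the identity is the only monomial map fixing $C$ pointwise.

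Each coset of $\mathcal G$ of weight $3$ has four words of weight $3$, so $C^{\perp}$ has $32$ such words. The singular points of the hyperbolic $4$-space $C^{\perp}/C$ are partitioned by $\mathcal G/C$ and three further totally singular lines. So the $32$ words are distributed among three self-dual codes containing $C$ and different from $\mathcal G$. A ternary self-dual code of length $12$ has $8$ or $24$ words of weight $3$, unless it is equivalent to $\mathcal G$ \cite{MPS}. Since $32$ is not a sum of three terms from $\{8,24\}$, one of the three codes is $h\mathcal G$ for a monomial map $h$. Then $h^{-1}:C\to\mathcal G$ preserves weights. If $g\in G$ extends it, then $hg=1$, so $h\mathcal G=\mathcal G$, a contradiction.
\end{proof}

\subsection{The case that $d=2$}

Both $S_1$ and $S_2$ now span $V$, so we may interchange them. The first step of the next proof recovers the description of one-dimensional rank $3$ graphs in \cite{Muz}.

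\begin{lemma}
If $d=2$, $q\geqslant3$ and $G\leqslant\GaL_1(q^{n})$, then (2g) holds.
\end{lemma}

\begin{proof}
By Lemma 2.2(3), $V$ is an extension field $K$ of $\F$, and $G$ consists of maps $x\mapsto cx^{q^{i}}$. Since $G$ is metacyclic and $\GL_2(q)$ is not, there is no uniform line. Put $M=G\cap K^{*}$ and $e=[K^{*}:M]$. It follows that
\begin{equation}
\text{no field $L$ with $\F\subsetneq L\subseteq K$ satisfies $L^{*}\subseteq M$.}
\end{equation}

A generator of $G/M$ acts on $K^{*}/M\cong\mathbb Z/e$ as $j\mapsto aj+b$, where $a$ is a power of $q$, and it has two orbits. These are not invariant under a nonzero translation, because $G$ is the full isometry group. An affine map of $\mathbb Z/e$ is transitive if it is transitive modulo each prime divisor of $e$, and modulo $4$ when $4\mid e$ \cite{HD}. So either $e$ is a prime, one orbit is a single class and $a$ is a primitive root modulo $e$; or $e=4$, $a\equiv-1\pmod4$ and $b$ is odd.

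If $e=2$, then $\F^{*}\subseteq M$ forces $n$ to be even, and the subfield of degree $n/2$ violates (5.1).

If $e=4$, then $q\equiv3\pmod4$ and $n$ is even. If $n/2$ is odd, the subfield of degree $n/2$ violates (5.1). So $4\mid n$, and the subfield $L$ of degree $2$ consists of squares. The map $x\mapsto x^{q}$ on $L$ then preserves classes modulo $M$, and hence weights. An extension in $G$ has the form $x\mapsto x^{q^{i}}$ with $i$ odd. It acts as $j\mapsto-j$, which does not preserve the orbit $\{0,b\}$, a contradiction.

So $e$ is an odd prime, and $q$ has order $e-1$ modulo $e$. In particular $n$ is even. A subfield whose degree is not divisible by $e-1$ has multiplicative group of order prime to $e$, and this group lies in $M$. By (5.1), every divisor of $n$ other than $1$ is divisible by $e-1$. Hence $e=3$, $q\equiv2\pmod3$ and $n$ is a power of $2$. After multiplication by an element of $K^{*}$, one orbit is the set of nonzero cubes and $G=G_0$. The MEP for lines now says that $(q,n)$ is rigid.
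\end{proof}

\begin{proposition}
If $d=2$, then (2) holds.
\end{proposition}

\begin{proof}
Let $q=2$, and apply Theorem 2.3(1). The graph is primitive and has $2^{n}$ vertices, whereas the quadrangle has $(r+1)^{2}(r^{2}-r+1)$. So up to complementation it is a Hamming graph or $VO^{\pm}_{2m}(2)$. Lemma 2.2 gives (2b) or (2e).

Let $q\geqslant3$, and apply Theorem 2.2. Case (a) is Lemma 5.2, case (b) gives (2b) by Lemma 2.2(1), case (c) is Proposition 5.1, and case (e) is Proposition A.1. In case (d), $\F\subseteq E$ by Lemma 2.2(3), so forms cones are excluded by Lemma 5.1. In the other two subcases, each $Ev$ is uniform, so $\F=E$ by Lemma 2.1(4). The Hermitian subcase is then (2c). A Suzuki--Tits ovoid has an external line, but $|G|$ divides $(q-1)|\mathrm{Sz}(q)|$, which is prime to $3$. This contradicts Lemma 2.1(2).
\end{proof}

\begin{proof}[Proof of Theorem 2.4]
Sufficiency is Proposition 3.1 and Theorem 3.1. Conversely, assume the MEP. If $d=1$, then (1) holds, and if $d=n=2$, then (3) holds. So let $d\geqslant2$ and $n\geqslant3$. If $G$ is irreducible, Propositions 5.2 and 5.3 apply. If $G$ is reducible and $d=2$, then a proper nonzero invariant subspace must be $S_2\cup\{0\}$, which is (2a). If $G$ is reducible and $d\geqslant3$, then $q=2$ by Proposition 4.1, and Propositions 4.2 and 4.3 apply.
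\end{proof}

\appendix
\section{The extraspecial and exceptional groups}

In case (e) of Theorem 2.2, $G\leqslant\GaL_E(V)$ has an absolutely irreducible normal subgroup. This is either a group $R$ of extraspecial type or a cover of a simple group. By Lemma 2.2(3), $\F\subseteq E$. The entries of \cite[Tables 1, 2, 13, 14]{Lie} with $q\geqslant3$ and $n\geqslant3$ are as follows. We have $E=\F$ unless stated otherwise. Brackets give the number of points in the smaller orbit where we need it, and we take that orbit to be $S$. Standard facts on the simple groups are taken from \cite{Atlas,BvM}.

\begin{center}\small
\begin{tabular}{c|l}
Row & group and $(q,n)$\\\hline
1 & $3^{1+2}$, $(4,3)$ [9];\quad $A_6$, $(4,3)$ [6];\quad $A_7$, $(4,4)$ [15]\\
2 & $2^{1+4}_{+}$, $(3,4)$;\quad $L_3(4)$, $(3,6)$\\
3 & $2^{1+2}$, $(3,4)$, $|E|=9$;\quad $2^{1+2}$, $(3,6)$, $|E|=27$;\quad $A_6$, $(5,4)$;\\
  & $A_5$, $(7,4)$, $|E|=49$;\quad $2^{1+4}$, $(7,4)$\\
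4 & $2^{1+6}$, $(3,8)$;\quad $\mathrm{Suz}$ or $G_2(4)$, $(3,12)$\\
5 & $U_4(2)$, $(7,4)$ [40];\quad $M_{11}$, $(3,5)$ [11]\\
6 & $2^{1+4}_{-}$, $(3,4)$\\
7 & $A_5$, $(3,4)$, $|E|=9$ [20]\\
8 & $A_7$, $(7,4)$ [120]\\
9 & $2^{1+4}$ or $4\circ2^{1+4}$, $(5,4)$ [60]\\
10 & $M_{11}$, $(3,5)$ [55]\\
11 & $J_2$, $(4,6)$ [525];\quad $J_2$, $(5,6)$ [1890]
\end{tabular}
\end{center}

\begin{proposition}
If $w$ satisfies the MEP and $G$ is in the table, then one of (2b), (2c), (2d), (2f) holds.
\end{proposition}

\begin{proof}
Put $g=|G|/(q-1)$. Let $N_j$ be the number of lines with exactly $j$ points in $S$. By the MEP, the ordered bases of these lines form at most $\binom{q+1}{j}$ orbits. Hence
\begin{equation}
N_j\leqslant\binom{q+1}{j}\frac{g}{q^{3}-q},\qquad\sum_jN_j\leqslant\frac{2^{q+1}g}{q^{3}-q}.
\end{equation}

\textit{Row 1.} The sets are the Hermitian curve, the hyperoval and the subgeometry $\mathrm{PG}(3,2)$.

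\textit{Row 2.} Here $G$ preserves a non-degenerate quadric, so Lemma 5.1 gives a contradiction.

\textit{Row 3.} In the order listed, $g\leqslant192,\ 936,\ 1440,\ 960,\ 1920$. The second bound in (A.1) is then at most $128,\ 624,\ 768,\ 732,\ 1463$. But the numbers of lines are $130,\ 11011,\ 806,\ 2850,\ 2850$.

\textit{Row 4.} A $3$-dimensional space has $13$ points, so the MEP gives $(3^{n}-1)(3^{n}-3)(3^{n}-9)\leqslant2^{13}|G|$. For $n=8$ this requires $|G|>3\cdot10^{7}$, whereas $|G|\leqslant2^{7}\cdot51840$. For $n=12$ it requires $|G|>10^{13}$, whereas $|G|\leqslant4|\mathrm{Suz}|<2\cdot10^{12}$.

\textit{Row 5.} A set of fewer than $q^{2}+q+1$ points misses some subspace of codimension $2$. By Lemma 2.1(2), $|G|$ is divisible by $7$ in the first case and by $13$ in the second. Both are false.

\textit{Row 6.} The group $R$ has five pairs $\pm t$ of noncentral involutions. Its five orbits on nonzero vectors are given by the unions of the two eigenspaces of each $t$. The group $G/R\leqslant\mathrm{Sym}(5)$ has two orbits on the five pairs. If their lengths are $1$ and $4$, then (2b) holds. Otherwise $g\leqslant16\cdot12=192$, and we argue as in Row 3.

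\textit{Row 7.} The group $G$ is transitive on the ten lines $Ev$, so each has two points in $S$. By the MEP, there are no other such lines, so $N_2=10$. Counting pairs of points of different weights gives $\sum_jj(4-j)N_j=400$, so $N_1+N_3=120$. But $E^{*}\not\subseteq G$, so $g\leqslant240$, and (A.1) gives $N_1+N_3\leqslant80$.

\textit{Row 8.} Each point lies on $57$ of the $2850$ lines, so $\sum_j(3-j)N_j=8550-6840=1710$. But $g\leqslant5040$, and (A.1) gives $3N_0+2N_1+N_2\leqslant705$.

\textit{Row 9.} The group $G$ normalizes $\F^{*}R=4\circ2^{1+4}$, so $g$ divides $16\cdot720$. The common eigenvectors of the $15$ maximal abelian subgroups of $\F^{*}R$ give an invariant set of $60$ points, which must be $S$. A noncentral involution lies in three of these subgroups, so its eigenspaces are lines with all six points in $S$. By Lemma 2.1(2), the stabilizer of a point of $S$ has order divisible by $5$. Then $25\mid g$, a contradiction.

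\textit{Row 10.} Here $V$ is the subcode of $\mathcal G$ vanishing at coordinate $12$, partitioned by Hamming weight. The group $G$ is the stabilizer of that coordinate in $\Aut(\mathcal G)=2.M_{12}$. Let $C$ be the subcode vanishing at $11$ and $12$. Its other ten coordinate functionals are nonzero and pairwise non-proportional. An element $h\in\Aut(\mathcal G)$ interchanging $11$ and $12$ induces an isometry of $C$. If $h'\in G$ agrees with $h$ on $C$, then $h^{-1}h'$ fixes ten coordinates and moves the other two. This is impossible in $M_{12}$.

\textit{Row 11.} Let $P$ be a point of $S$. For $q\leqslant5$, the affine group of $\F$ is transitive on the subsets of each size. So by the MEP, the stabilizer of $P$ has at most $q+1$ orbits on the lines through $P$.

For $q=4$, we have $G/\F^{*}=J_2<G_2(4)$, since the outer automorphism interchanges the two $6$-dimensional modules. The stabilizer of $P$ in $G/\F^{*}$ has order $1152$. The lines through $P$ fall into invariant classes of sizes $5$, $80$ and $256$: the hexagon lines, the other isotropic lines and the hyperbolic lines. None of these sizes divides $1152$, so there are at least $6$ orbits, a contradiction.

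For $q=5$, $g$ divides $1209600$, so the order of the stabilizer of $P$ in $G/\F^{*}$ divides $640$. The group $G$ preserves a symplectic form up to scalars, and $P$ lies on $156$ isotropic and $625$ hyperbolic lines. The first class needs at least two orbits. The second needs at least five, because neither $624$ nor $620$ is a sum of at most three divisors of $640$. So there are at least $7$ orbits, a contradiction.
\end{proof}

\end{document}
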